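\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\D{{\mathrm D}}
\def\E{{\mathrm E}}
\DeclareMathOperator{\col}{col}

\title[Feng-Rao numbers of proportionally modular semigroups]{On the generalized Feng-Rao numbers of proportionally modular numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a formula for all the Feng-Rao numbers of every proportionally modular numerical semigroup. It contains the known formulas for semigroups generated by an interval and by two elements. For a subfamily that includes all semigroups generated by arithmetic sequences, we determine the $r$th Feng-Rao distance $\delta^r(m)$ for every $r$ and every $m$, and not only for large $m$.
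\end{abstract}

\maketitle

\section{Introduction}

The Feng-Rao distance, or order bound, estimates the minimum distance of a one-point algebraic geometry code from the Weierstrass semigroup at the point \cite{FR}. Heijnen and Pellikaan \cite{HP} extended it to the generalized Hamming weights. This extension attaches to any numerical semigroup $S=\{\rho_1=0<\rho_2<\cdots\}$ a sequence of functions $\delta^r$, the generalized Feng-Rao distances. If $S$ has genus $g$ and conductor $c$, Farr\'an and Munuera \cite{FM} showed that
\begin{equation}\label{eq:E}
\delta^r(m)=m+1-2g+\E(S,r)\qquad\text{for }m\ge 2c-1,
\end{equation}
and that the right hand side is a lower bound for $m\ge c$. The constant $\E(S,r)$ is the $r$th Feng-Rao number of $S$.

Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena computed all the Feng-Rao numbers of two families. In \cite{Int} they found a formula for semigroups generated by an interval, and in \cite{Two} they proved that $\E(S,r)=\rho_r$ when $S$ has two generators. The case $r=2$ has been solved for inductive, telescopic and Arf semigroups \cite{Ind,Tel,Arf}, and general lower bounds are given in \cite{BLV}. Less is known about $\delta^r(m)$ when $m<2c-1$. We refer to \cite{KP,Acute} for $r=1$, to \cite{Arf} for $r=2$, to \cite{BM} for Hermitian codes, and to the recent paper \cite{Rel} for relative Feng-Rao distances, with emphasis on two generators.

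The first purpose of this paper is to compute $\E(S,r)$ for all proportionally modular semigroups \cite{PM}. These are the quotients
\[
S=\langle a,b\rangle/k=\{n\in\N\mid kn\in\langle a,b\rangle\},\qquad \gcd(a,b)=1,\quad k\ge1,
\]
and they include the families of \cite{Int} and \cite{Two}. For $0\le x<k$, set $I_x=\{n\in\N\mid kn+x\in\langle a,b\rangle\}$, and let $\rho_r(I_x)$ be the $r$th smallest element of $I_x$. We prove in Corollary~\ref{cor:quotient} that
\[
\E(S,r)=g+\min_{0\le x<k}\bigl(\rho_r(I_x)-\sharp(\N\setminus I_x)\bigr)\qquad\text{for all }r\ge1.
\]

The second purpose is to remove the restriction $m\ge2c-1$. Theorem~\ref{th:distance} gives $\delta^r(m)$ for all $r$ and $m$ whenever $S=\langle n_1<\cdots<n_q\rangle$ with
\begin{equation}\label{eq:chain}
\gcd(n_1,n_2)=1\quad\text{and}\quad n_i\mid n_{i-1}+n_{i+1}\ \text{ for }1<i<q.
\end{equation}
This covers every semigroup generated by an arithmetic sequence, and in particular those of \cite{Int}. The formula of Theorem~\ref{th:distance} does not hold for all proportionally modular semigroups, as Remark~\ref{rem:counter} shows.

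The paper is organized as follows. Section~\ref{sec:basic} translates the problem into one about pairs of sets $(A,B)$ such that $B-A$ consists of gaps, and represents the integers by the points of a plane lattice. Section~\ref{sec:numbers} computes the Feng-Rao numbers, and Section~\ref{sec:distances} deals with arbitrary $m$. Section~\ref{sec:arith} makes both results explicit for arithmetic sequences.

The strategy is the following. In the plane, a pair $(A,B)$ breaks up into blocks, which belong alternately to $A$ and to $B$. We show that some optimal pair has only one block of each kind, so that it is cut out by a quadrant. The idea of gathering the pieces of a configuration into a single one comes from \cite{Int,Two}. Here the pieces are gathered by taking sumsets. Adding up $p$ blocks of each kind may lose $p-1$ points on each side, and two chains of mixed sums supply exactly $2p-2$ new points. The main difficulty is to share them evenly between the two sides.

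\section{Definitions and basic results}\label{sec:basic}

We first fix the notation, for which \cite{NS} is a general reference. Then we reformulate the definition of the Feng-Rao distances and describe the picture used in the proofs.

\subsection{Basic definitions and notation}

A numerical semigroup $S$ is a submonoid of $\N$ with finite complement. We always assume that $S\ne\N$. The elements of $\N\setminus S$ are the \emph{gaps}, their number is the \emph{genus} $g$, and the largest one is $c-1$, where $c$ is the \emph{conductor}. The \emph{multiplicity} $\rho_2$ is denoted by $\mu$. We write $S_{<m}=S\cap[0,m)$ and $S_{\ge m}=S\cap[m,\infty)$. For a cofinite set $J\subseteq\N$, we let $\rho_r(J)$ be its $r$th smallest element and $g(J)=\sharp(\N\setminus J)$.

A numerical semigroup is \emph{proportionally modular} if it is the set of nonnegative solutions $n$ of an inequality $\lambda_1n\bmod\lambda_2\le\lambda_3n$, with the $\lambda_i$ positive integers. These semigroups are exactly the quotients $\langle a,b\rangle/k$ (see \cite{RU,NS}), and this is the description that we use.

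\subsection{Feng-Rao numbers}

The set of \emph{divisors} of $n\in S$ is $\D(n)=S\cap(n-S)$. For $M\subseteq S$, put $\D(M)=\bigcup_{n\in M}\D(n)$. For $m\in S$ and $r\ge1$, the \emph{$r$th Feng-Rao distance} is
\[
\delta^r(m)=\min\{\sharp\D(M)\mid M\subseteq S_{\ge m},\ \sharp M=r\},
\]
and $\E(S,r)$ is defined by \eqref{eq:E}.

\begin{defn}
A pair $(A,B)$ of finite sets of integers is \emph{separated} if every element of $B-A$ is a gap of $S$.
\end{defn}

\begin{lemma}\label{lem:pairs}
We have $\delta^r(m)=r+\sharp S_{<m}-\max\sharp A$, where the maximum is taken over the separated pairs $(A,B)$ with $A\subseteq S_{<m}$, $B\subseteq S_{\ge m}$ and $\sharp B\ge r$.
\end{lemma}
\begin{proof}
Let $M\subseteq S_{\ge m}$ have $r$ elements, and let $A=S_{<m}\setminus\D(M)$. Then $(A,M)$ is separated and $\sharp\D(M)\ge r+\sharp S_{<m}-\sharp A$.

Conversely, let $(A,B)$ be as in the statement. The set $S_{\ge m}\setminus(A+S)$ contains $B$, so we can take the set $M$ of its $r$ smallest elements. A divisor of an element of $M$ lies outside $A+S$ and is at most $\max M$. Hence $\D(M)\subseteq M\cup(S_{<m}\setminus A)$.
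\end{proof}

\begin{corollary}\label{cor:sigma}
Let $\sigma_r$ be the largest value of $\sharp B$ among the separated pairs $(A,B)$ with $\sharp A\ge r$. Then $\E(S,r)=g+r-1-\sigma_r$.
\end{corollary}
\begin{proof}
Since $(A,B)$ is separated if and only if $(-B,-A)$ is, $\sigma_r$ is also the largest $\sharp A$ subject to $\sharp B\ge r$. Let $m\ge2c-1$. If we translate such a pair so that $\min B=m$, then $B\subseteq S_{\ge m}$ and $A\subseteq[m-c+1,m)$, whence $A\subseteq S_{<m}$. Thus $\delta^r(m)=r+(m-g)-\sigma_r$.
\end{proof}

\subsection{A planar visualisation of the integers}

Let $X(u)$ and $Y(u)$ be the coordinates of $u\in\R^2$. The \emph{weight} of $u$ is $w(u)=X(u)+Y(u)$. We denote by $C$ the quadrant $X\ge0$, $Y\ge0$.

\begin{defn}
A \emph{planar model} of $S$ is a lattice $\Lambda\subset\R^2$ of rank two such that $w(\Lambda)=\Z$ and $w(\Lambda\cap C)=S$.
\end{defn}

Viewing a quotient as the projection of the lattice points of a cone is a known device, see \cite{RU,Cab,BOW}. We need two instances of it.

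\begin{example}\label{ex:models}
\begin{enumerate}
\item The points $(ia/k,jb/k)$, with $i,j\in\Z$ and $k\mid ia+jb$, form a planar model of $\langle a,b\rangle/k$.
\item Let $S=\langle n_1<\cdots<n_q\rangle$ satisfy \eqref{eq:chain}. Take a basis $u_1,u_2$ of $\Z^2$ and define $u_{i+1}=\frac{n_{i-1}+n_{i+1}}{n_i}u_i-u_{i-1}$. There is a linear form taking the value $n_i>0$ at each $u_i$, and $\det(u_i,u_{i+1})$ does not depend on $i$. So the $u_i$ turn in the same direction inside a half-plane, and any two consecutive ones are a basis. They therefore generate the monoid of lattice points in the cone spanned by $u_1$ and $u_q$. The linear map with $u_1\mapsto(0,n_1)$ and $u_q\mapsto(n_q,0)$ sends $\Z^2$ to a planar model of $S$ that contains $(0,\mu)$.
\end{enumerate}
\end{example}

From now on, $S$ comes with a planar model $\Lambda$. The points of $\Lambda$ of weight zero are the multiples of a vector $v=(N,-N)$, with $N>0$. Fix $e\in\Lambda\cap C$ of weight $\mu$. By the minimality of $\mu$, the vector $e$ is primitive. Hence a suitable positive multiple of $u\mapsto X(u)Y(e)-Y(u)X(e)$ is a surjective homomorphism $\col\colon\Lambda\to\Z$ with kernel $\Z e$. Its fibres are called \emph{columns}, and are ordered from left to right. The weights in a column form a congruence class modulo $\mu$, and the words \emph{lowest} and \emph{highest} refer to the weight. Note that $\col(v)=\mu$, as both numbers equal the index of $\Z e+\Z v$ in $\Lambda$.

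We write
\[
u\prec u'\quad\text{if}\quad X(u)<X(u')\ \text{ and }\ Y(u)>Y(u').
\]
This partial order is invariant under translations, and $u\prec u'$ implies $\col(u)<\col(u')$.

\begin{lemma}\label{lem:order}
Let $u,u'\in\Lambda$ be distinct points such that $|w(u)-w(u')|$ is zero or a gap (for instance, is less than $\mu$). Then they lie in different columns, and $\col(u)<\col(u')$ if and only if $u\prec u'$.
\end{lemma}
\begin{proof}
Neither $u-u'$ nor $u'-u$ belongs to $C$. So $u\prec u'$ or $u'\prec u$.
\end{proof}

\begin{defn}
A \emph{quadrant ideal} is a set of the form $J=w(\Lambda\cap(\xi+C))$, with $\xi\in\R^2$.
\end{defn}

A quadrant ideal $J$ is nonempty and bounded below, and satisfies $J+S\subseteq J$. Its translates by integers are again quadrant ideals.

\section{Feng-Rao numbers of proportionally modular semigroups}\label{sec:numbers}

The aim of this section is to show that the maximum in Corollary~\ref{cor:sigma} is attained by a pair that comes from a quadrant ideal (Theorem~\ref{th:flat}).

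\subsection{Flat pairs and blocks}\label{sub:blocks}

\begin{defn}
A separated pair $(A,B)$ is \emph{flat} if there is a quadrant ideal $J$ with $A\subseteq J$ and $B\cap J=\emptyset$.
\end{defn}

\begin{lemma}\label{lem:criterion}
Let $U,V\subset\Lambda$ be finite and nonempty. Suppose that
\[
w(u)<w(u'),\qquad Y(u')<Y(u),\qquad X(u')<X(u)+N
\]
for all $u\in U$ and $u'\in V$. Then $w$ is injective on $U$ and on $V$, and $(w(U),w(V))$ is a flat pair.
\end{lemma}
\begin{proof}
The hypotheses give $0<X(u')-X(u)<N$. So two points of $U$, or two of $V$, cannot differ by a nonzero multiple of $v$.

Let $\xi=(\min_UX,\min_UY)$, so that $U\subset\xi+C$. If $u'\in V$, then $Y(u'+iv)<Y(\xi)$ for $i\ge0$, and $X(u'+iv)<X(\xi)$ for $i<0$. Thus the quadrant ideal $J$ defined by $\xi$ contains $w(U)$ and misses $w(V)$. The pair is separated because $J+S\subseteq J$.
\end{proof}

Let $(A,B)$ be a separated pair of nonempty sets. By Lemma~\ref{lem:order}, no column meets both $\Lambda\cap w^{-1}(A)$ and $\Lambda\cap w^{-1}(B)$. Read these two sets from left to right, and cut each time that we pass from one to the other. This splits them into finite nonempty \emph{blocks} $A_i$ and $B_i$, for $i\in\Z$, such that
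\[
\cdots\prec A_i\prec B_i\prec A_{i+1}\prec\cdots
\]
elementwise. There is an integer $p\ge1$ with $A_{i+p}=A_i+v$ and $B_{i+p}=B_i+v$. Moreover $\sharp A=\sum_{i=1}^p\sharp A_i$ and $\sharp B=\sum_{i=1}^p\sharp B_i$. If $p=1$, the pair is flat, by Lemma~\ref{lem:criterion} applied to $A_1$ and $B_1$.

\subsection{A counting lemma}

The sumset $B_1+\cdots+B_p$ has at least $\sharp B-(p-1)$ points, but some of them lie too low for our purposes. The next lemma provides a substitute. For an integer $n$, let $[n]$ be the element of $\{1,\ldots,\mu\}$ congruent to $n$ modulo $\mu$.

\begin{lemma}\label{lem:core}
Let $B_1,\ldots,B_p\subset\Lambda$ be finite nonempty sets of points of positive weight, such that $u-e\in B_i$ whenever $u\in B_i$ and $w(u)>\mu$. Then there are points $\beta_i^-,\beta_i^+\in B_i$, an index $i_0$, an integer $H\ge0$, a finite set $K\subset\Lambda$ and a point $o\in K$ with the following properties, where
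\[
\beta^\pm=\sum_{i=1}^p\beta_i^\pm,\qquad \theta=\sum_{i\ne i_0}\min\{w(\beta_i^-),w(\beta_i^+)\}.
\]
\begin{enumerate}[(a)]
\item $\sharp K+H\ge\sum_i\sharp B_i-(p-1)$.
\item The points $\beta^\pm$ belong to $K$, and every $u\in K$ satisfies $Y(u)\le Y(\beta^-)$, $X(u)\le X(\beta^+)$ and $w(u)>\theta$.
\item The point $o$ is the lowest point of $K$ in its column, and $w(o)-H\mu\ge\sum_i[w(\beta_i^\pm)]$ for both choices of the sign.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the intersections of one of the $B_i$ with a column, let $R$ be one of largest cardinality $h$, say $R\subseteq B_{i_0}$. Let $B'$ and $B''$ be the parts of $B_{i_0}$ strictly to the left and to the right of $R$. The weights of $B_{i_0}$ lie in $[1,h\mu]$, and each of them is at distance less than $\mu$ from a weight of $R$. By Lemma~\ref{lem:order}, each point of $B'$ precedes some point of $R$ for $\prec$, and each point of $B''$ follows some point of $R$. Hence the maximum of $Y$ on $B_{i_0}$ is attained at a point $\beta_{i_0}^-\in B'\cup R$, and that of $X$ at a point $\beta_{i_0}^+\in R\cup B''$.

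Let $i\ne i_0$, and let $l_i\ge0$ be the difference between the indices of the last and first columns of $B_i$. Take the highest point of $B_i$ in each of these two columns, and let $\theta_i$ be the smaller of their weights. The corresponding column contains $h_i=\lceil\theta_i/\mu\rceil$ points of $B_i$, and so
\begin{equation}\label{eq:size}
\sharp B_i\le h_i+l_ih.
\end{equation}
In each of the $l_i+1$ columns from the first to the last, take the point of $\Lambda$ with weight in $[\theta_i,\theta_i+\mu)$. These points form a chain for $\prec$, by Lemma~\ref{lem:order}. Let $\beta_i^-$ be the first one and $\beta_i^+$ the last one. Both belong to $B_i$, and the smaller of their weights is $\theta_i$.

Advancing along these chains one summand at a time, we obtain points
\[
\sum_{i\ne i_0}\beta_i^-=y_0\prec y_1\prec\cdots\prec y_l=\sum_{i\ne i_0}\beta_i^+,\qquad l=\sum_{i\ne i_0}l_i,
\]
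which lie in consecutive columns and have weight at least $\theta$. Define
\[
K=(B'+y_0)\cup\bigcup_{j=0}^l(R+y_j)\cup(B''+y_l),\qquad H=\sum_{i\ne i_0}(h_i-1).
\]
The sets in this union occupy different columns. Thus $\sharp K=\sharp B_{i_0}+lh$, and (a) follows from \eqref{eq:size}. Property (b) follows from the choice of $\beta_{i_0}^\pm$ and of the $y_j$.

The part of $K$ in the column of $\beta^\pm$ is the translate by $\sum_{i\ne i_0}\beta_i^\pm$ of the part of $B_{i_0}$ in the column of $\beta_{i_0}^\pm$. So its lowest point has weight $[w(\beta_{i_0}^\pm)]+\sum_{i\ne i_0}w(\beta_i^\pm)$. For $i\ne i_0$ we have $w(\beta_i^\pm)>(h_i-1)\mu$, and hence $w(\beta_i^\pm)\ge[w(\beta_i^\pm)]+(h_i-1)\mu$. We get (c) by letting $o$ be the one of these two lowest points that has the larger weight.
\end{proof}

\subsection{Merging the blocks}

Fix a separated pair $(A,B)$ of nonempty sets, translated so that $\max A\le0<\min B$. Replace $A$ by $(A+\mu\N)\cap(-\infty,0]$ and $B$ by $(B-\mu\N)\cap(0,\infty)$. The sets do not shrink. The pair is still separated, because a positive integer obtained by subtracting an element of $\mu\N$ from a gap is a gap.

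Lemma~\ref{lem:core} now applies to the blocks $B_1,\ldots,B_p$. We denote what it yields by $\beta_i^\pm$, $i_B$, $H_B$, $K_B$, $o_B$ and $\theta_B$. It also applies to the sets $u_0-A_i$, where $u_0\in\Lambda$ has weight one. We reflect the result back, using $u\mapsto u_0-u$ for points of the blocks and $u\mapsto pu_0-u$ for $K$ and $o$, and we interchange the signs. This gives $\alpha_i^\pm\in A_i$, $i_A$, $H_A$, $K_A$ and $o_A$ such that, with
\[
\alpha^\pm=\sum_{i=1}^p\alpha_i^\pm,\qquad\theta_A=\sum_{i\ne i_A}\max\{w(\alpha_i^-),w(\alpha_i^+)\},
\]
the following hold.
\begin{enumerate}
\item[(a$'$)] $\sharp K_A+H_A\ge\sharp A-(p-1)$.
\item[(b$'$)] The points $\alpha^\pm$ belong to $K_A$, and every $u\in K_A$ satisfies $Y(u)\ge Y(\alpha^+)$, $X(u)\ge X(\alpha^-)$ and $w(u)\le\theta_A$.
\item[(c$'$)] The point $o_A$ is the highest point of $K_A$ in its column, and $w(o_A)+H_A\mu\le\sum_i([w(\alpha_i^\pm)]-\mu)$ for both signs.
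\end{enumerate}
Put $s_A=w(o_A)+H_A\mu$ and $s_B=w(o_B)-H_B\mu$. Then
\[
\theta_A\le0\le\theta_B,\qquad s_A\le0<s_B.
\]

In the sum $\alpha^+$, replace the summands $\alpha_i^+$ by $\beta_i^-$, one at a time and in any order. We obtain a chain
\[
\alpha^+=z_0\prec z_1\prec\cdots\prec z_p=\beta^-.
\]
Likewise, in $\alpha^-$ replace the summands $\alpha_i^-$ by $\beta_{i-1}^+$ in any order, where $\beta_0^+=\beta_p^+-v$. We obtain
\[
\alpha^-=z_0'\succ z_1'\succ\cdots\succ z_p'=\beta^+-v.
\]
The weight increases strictly along both chains. The $2p-2$ points $z_j$ and $z'_j$ with $0<j<p$ are called \emph{inner points}. They depend on the two orders chosen.

For an integer $t\in[\theta_A,\theta_B]$, we define two sets.
\begin{itemize}
\item $U_t$ consists of $K_A$ and of those points $o_A+ie$, $z_j$, $z_j'$ (with $i\ge1$ and $0<j<p$) whose weight is at most $t$.
\item $V_t$ consists of $K_B$ and of those points $o_B-ie$, $z_j$, $z_j'+v$ (with $i\ge1$ and $0<j<p$) whose weight is greater than $t$.
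\end{itemize}
Let $n(t)$ be the number of inner points of weight at most $t$, and set
\[
\varphi(t)=n(t)-(p-1)+\left\lfloor\frac{t-s_A}{\mu}\right\rfloor,\qquad
\psi(t)=(p-1)-n(t)+\left\lfloor\frac{s_B-1-t}{\mu}\right\rfloor.
\]

\begin{lemma}\label{lem:candidates}
The sets $U_t$ and $V_t$ satisfy the hypotheses of Lemma~\ref{lem:criterion}. Moreover
\begin{align*}
\sharp U_t&=\sharp K_A+H_A+p-1+\varphi(t)\ge\sharp A+\varphi(t),\\
\sharp V_t&=\sharp K_B+H_B+p-1+\psi(t)\ge\sharp B+\psi(t).
\end{align*}
\end{lemma}
\begin{proof}
By (b) and (b$'$), the weights in $U_t$ are at most $t$, and those in $V_t$ are greater than $t$.

Leaving aside the $z_j$, all the points listed in $U_t$ have $Y\ge Y(\alpha^+)$. This follows from (b$'$), from $e\in C$, and from $z_j'\prec\alpha^-\in K_A$. In the same way, since $z_j'+v\succ\beta^+\in K_B$, all the points listed in $V_t$ other than the $z_j$ have $Y\le Y(\beta^-)$. The values $Y(z_j)$, for $0<j<p$, lie strictly between these two bounds, and decrease as the weight increases. Hence $Y(u')<Y(u)$ for all $u\in U_t$ and $u'\in V_t$, and the $z_j$ are different from all the other points listed.

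Leaving aside the $z_j'$, the points listed in $U_t$ have $X\ge X(\alpha^-)$, and those of $V_t-v$ have $X\le X(\beta^+-v)$. Here we use that $\alpha^+\prec z_j\prec\beta^-$. The values $X(z_j')$ lie strictly between these bounds, and decrease as the weight increases. Hence $X(u')-N<X(u)$, and the points that come from the $z_j'$ are also different from all the others.

Finally, $o_A+ie\notin K_A$ by (c$'$), and $H_A+\lfloor(t-s_A)/\mu\rfloor$ of these points have weight at most $t$. Similarly, $o_B-ie\notin K_B$, and $H_B+\lfloor(s_B-1-t)/\mu\rfloor$ of these points have weight greater than $t$. This gives the two equalities. The inequalities are (a$'$) and (a).
\end{proof}

It remains to make $\varphi$ and $\psi$ nonnegative at the same time.

\begin{lemma}\label{lem:jumps}
For any choice of the two orders, $\varphi(0)+\psi(0)\ge0$. Furthermore:
\begin{enumerate}
\item if $\theta_A<t\le\theta_B$ and $\varphi(t-1)<0\le\varphi(t)$, then $\psi(t)\ge0$;
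\item if $\theta_A\le t<\theta_B$ and $\psi(t+1)<0\le\psi(t)$, then $\varphi(t)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an integer \emph{good} if it is congruent modulo $\mu$ to an element of $[s_A,s_B-1]$. The sum $\varphi(t)+\psi(t)=\lfloor(t-s_A)/\mu\rfloor+\lfloor(s_B-1-t)/\mu\rfloor$ depends only on $t$ modulo $\mu$, so it is nonnegative when $t$ is good. In particular this holds for $t=0$.

An inner point is a sum of points $\alpha_i^\pm$ and $\beta_i^\mp$ in which both kinds occur. Replace the weight of each summand by its residue, taken in $(-\mu,0]$ for the first kind and in $[1,\mu]$ for the second. By (c) and (c$'$), the resulting sum lies strictly between $s_A$ and $s_B$. So if $t$ or $t+1$ is the weight of an inner point, then $t$ is good.

In case (1), either $t$ is the weight of an inner point or $t\equiv s_A\pmod\mu$. Thus $t$ is good. By Lemma~\ref{lem:candidates}, $\varphi(t)-\varphi(t-1)$ is the number of points of weight $t$ in $U_t$, which is at most one by Lemma~\ref{lem:criterion}. So $\varphi(t)=0$, and $\psi(t)\ge0$.

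In case (2), either $t+1$ is the weight of an inner point or $t\equiv s_B-1\pmod\mu$. Again $t$ is good. Since $V_t$ has at most one point of weight $t+1$, we get $\psi(t)=0$, and $\varphi(t)\ge0$.
\end{proof}

\begin{theorem}\label{th:flat}
Let $S$ have a planar model. For every separated pair $(A,B)$ of nonempty sets there is a flat pair $(A',B')$ with $\sharp A'\ge\sharp A$ and $\sharp B'\ge\sharp B$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:criterion} and~\ref{lem:candidates}, it suffices to find two orders and an integer $t\in[\theta_A,\theta_B]$ with $\varphi(t)\ge0$ and $\psi(t)\ge0$. Suppose that there are none. As $\varphi(0)+\psi(0)\ge0$, the number $\varphi(0)$ is never zero. Exchanging two consecutive replacements in one of the orders alters only one inner point, and so changes $\varphi(0)$ by at most one. Therefore the sign of $\varphi(0)$ does not depend on the orders.

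Assume that $\varphi(0)<0$. For each $i\ne i_B$, select one of $\beta_i^-$, $\beta_i^+$ of smaller weight, identifying $\beta_p^+$ with $\beta_0^+$. Choose the orders so that, in each chain, the selected points are introduced first. These $p-1$ replacements produce $p-1$ inner points. Each of them is a sum of selected points and of points of nonpositive weight, and so has weight at most $\theta_B$. Hence $n(\theta_B)\ge p-1$ and $\varphi(\theta_B)\ge0$. Lemma~\ref{lem:jumps}(1), applied to the least $t>0$ with $\varphi(t)\ge0$, gives a contradiction.

Assume now that $\varphi(0)>0$, so that $\psi(0)<0$ for all orders. For each $i\ne i_A$, select one of $\alpha_i^-$, $\alpha_i^+$ of larger weight, and choose the orders so that the selected points are removed last. The $p-1$ inner points that precede these replacements have weight greater than $\theta_A$. Hence $n(\theta_A)\le p-1$ and $\psi(\theta_A)\ge0$. Lemma~\ref{lem:jumps}(2), applied to the largest $t<0$ with $\psi(t)\ge0$, gives a contradiction.
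\end{proof}

\subsection{The formula}

\begin{theorem}\label{th:numbers}
Let $S$ have a planar model. For every $r\ge1$,
\[
\E(S,r)=g+\min_J\bigl(\rho_r(J)-g(J)\bigr),
\]
where $J$ runs over the quadrant ideals contained in $\N$. It suffices to take one $J$ in each class under translation.
\end{theorem}
\begin{proof}
Given $J$, let $A_J$ be the set of its $r$ smallest elements, and let $B_J$ be the set of integers greater than $\rho_r(J)$ that are not in $J$. The pair $(A_J,B_J)$ is separated, and
\[
\sharp B_J=g(J)-\bigl(\rho_r(J)+1-r\bigr).
\]
This number is invariant under translation of $J$, and is at most $\sigma_r$. If $\sigma_r>0$, Theorem~\ref{th:flat} gives a flat pair $(A',B')$ with $\sharp A'\ge r$ and $\sharp B'\ge\sigma_r$. After a translation, its quadrant ideal $J$ lies in $\N$. Since $\max A'\ge\rho_r(J)$, we have $B'\subseteq B_J$. So $\sigma_r=\max_J\sharp B_J$ in all cases, and Corollary~\ref{cor:sigma} concludes the proof.
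\end{proof}

\begin{corollary}\label{cor:quotient}
Let $S=\langle a,b\rangle/k$, with $\gcd(a,b)=1$, and let $I_x=\{n\in\N\mid kn+x\in\langle a,b\rangle\}$. For every $r\ge1$,
\[
\E(S,r)=g+\min_{0\le x<k}\bigl(\rho_r(I_x)-g(I_x)\bigr).
\]
\end{corollary}
\begin{proof}
In the model of Example~\ref{ex:models}(1), a quadrant is given by conditions $i\ge i_0$, $j\ge j_0$, with $i_0,j_0\in\Z$. Its ideal is $\{n\in\Z\mid kn-i_0a-j_0b\in\langle a,b\rangle\}$. This is a translate of $I_x$ for $x\equiv-i_0a-j_0b\pmod k$, and every $x$ occurs.
\end{proof}

For $k=1$ we recover the equality $\E(\langle a,b\rangle,r)=\rho_r$ of \cite{Two}.

\begin{example}\label{ex:911}
Let $S=\langle9,11\rangle/8=\langle5,7,8,9,11\rangle$. Then
\begin{align*}
I_0&=\{0,5,7,\to\},& I_1&=\{1,4,6,8,\to\},\\
I_2&=\{2,5,7,\to\},& I_3&=\{1,3,6,8,\to\},\\
I_4&=\{2,4,5,7,9,\to\},& I_5&=\{3,5,6,8,\to\},\\
I_6&=\{2,4,6,7,9,\to\},& I_7&=\{3,5,6,7,8,10,\to\},
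\end{align*}
where the arrow stands for all larger integers. Here $g(I_x)=g=5$ for all $x$. So the first six Feng-Rao numbers are $0,3,5,7,8,10$.
\end{example}

\section{Feng-Rao distances for every $m$}\label{sec:distances}

When $m<2c-1$, the condition $A\subseteq S_{<m}$ of Lemma~\ref{lem:pairs} matters, and the construction of the previous section need not respect it. In this section we assume that $e=(0,\mu)$ belongs to the model. By Example~\ref{ex:models}(2), this can be arranged when $S$ satisfies \eqref{eq:chain}. We then merge the blocks by moves that keep $A$ inside $S_{<m}$.

\subsection{Arrangements}

We now have $\col(u)=\mu X(u)/N$. The strip $\Sigma=\{u\in\Lambda\mid0\le\col(u)<\mu\}$ contains exactly one point of each weight, and $u\in\Sigma$ has its weight in $S$ if and only if $Y(u)\ge0$. Let $f$ be the point with $\col(f)=1$ and $0\le w(f)<\mu$. By Lemma~\ref{lem:order}, $Y(f)<0$.

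Fix $m\in S$. An \emph{arrangement} is a pair $(U,V)$ of finite nonempty subsets of $\Sigma$ such that $w(U)\subseteq S_{<m}$, $w(V)\subseteq[m,\infty)$, and $(w(U),w(V))$ is separated. We allow $w(V)$ to contain gaps. Given the first two conditions, the third one says that, for all $u\in U$ and $u'\in V$,
\begin{equation}\label{eq:arr}
Y(u')<\begin{cases}Y(u)&\text{if }\col(u)\le\col(u'),\\ Y(u)+N&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the point of $\Sigma$ of weight $w(u'-u)$ is $u'-u$ in the first case and $u'-u+v$ in the second.

Read $U\cup V$ from left to right, and cut each time that we pass from one set to the other. The pieces are called the \emph{runs} of the arrangement.

\begin{lemma}\label{lem:VUVU}
Suppose that an arrangement $(U,V)$ has four consecutive runs $V_1,U_1,V_2,U_2$, in this order, with $U_i\subseteq U$ and $V_i\subseteq V$. Then there is an arrangement $(U',V')$ with fewer runs, $\sharp U'\ge\sharp U$ and $\sharp V'\ge\sharp V$.
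\end{lemma}
\begin{proof}
Every point $u$ of $U'$ will have a \emph{parent} $\bar u\in U$ with $w(u)\le w(\bar u)$ and $Y(u)\ge Y(\bar u)$. Every point of $V'$ will have a parent in $V$ satisfying the opposite inequalities. A point that is not moved is its own parent. In addition, a point of $U'$ and a point of $V'$ will always be in the same order, from left to right, as their parents. By \eqref{eq:arr}, these properties ensure that $(U',V')$ is an arrangement.

For a run $W$, let $h(W)$ be the largest number of points of $W$ in one column. To \emph{fill a column from $W$} is to place in it a translate of those $h(W)$ points by a multiple of $f$, with the original points as parents. The required inequalities hold if $W\subseteq V$ and the column is to the right of $W$, or if $W\subseteq U$ and the column is to its left. We distinguish three cases.

\begin{itemize}
\item Suppose that $h(V_1)\ge h(V_2)$, and let $l$ be the number of columns that meet $V_2$. Take $u$ in the first column of $U_2$ and $u'$ in the first column of $V_2$, belonging to these runs. Delete $V_2$, fill from $V_1$ the $l$ columns that follow $V_1$, and replace $U_1$ by $U_1+u-u'$. As $\col(u-u')\ge l$, the moved set lies to the right of the filled columns. Each $x\in U_1$ satisfies $x\prec u'$ and $w(x)<w(u')$. So $x+u-u'$ lies to the left of $U_2$, and $u$ can serve as its parent.

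\item Suppose that $h(U_2)\ge h(U_1)$, and let $l$ be the number of columns that meet $U_1$. Take $u\in U_1$ and $u'\in V_1$ in the last columns of these runs. Delete $U_1$, fill from $U_2$ the $l$ columns that precede $U_2$, and replace $V_2$ by $V_2+u'-u$. As before, the moved set lies between $V_1$ and the filled columns, and $u'$ can serve as the parent of its points.

\item Suppose that $h(V_1)<h(V_2)$ and $h(U_2)<h(U_1)$. Let $l$ be the smaller of the numbers of columns that meet $V_1$ and $U_2$. Empty the last $l$ columns that meet $V_1$ and fill them from $U_1$. Empty the first $l$ columns that meet $U_2$ and fill them from $V_2$.
\end{itemize}

In each case neither cardinality decreases. In the first two cases the four runs become two, and in the third one $V_1$ or $U_2$ disappears.
\end{proof}

\begin{proposition}\label{prop:arr}
For every arrangement $(U,V)$ there is a flat pair $(A',B')$ with $A'\subseteq S_{<m}$, $B'\subseteq[m,\infty)$, $\sharp A'\ge\sharp U$ and $\sharp B'\ge\sharp V$.
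\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:VUVU} as long as possible. If at most three runs remain, then $p=1$ in Subsection~\ref{sub:blocks}, and $(w(U),w(V))$ is flat. Otherwise there are exactly four runs $U_1,V_1,U_2,V_2$, in this order. Let $\tau$ be the point of $V_1$ of least weight, and put
\[
U'=U_1+U_2-\tau,\qquad V'=V_1+V_2-\tau.
\]
As $\Lambda$ can be totally ordered, the elementary bound for sumsets gives $\sharp U'\ge\sharp U-1$ and $\sharp V'\ge\sharp V-1$. For $x\in U'$ and $x'\in V'$ we have
\begin{equation}\label{eq:props}
\begin{gathered}
w(x)<m\le w(x'),\qquad Y(x)\ge0,\qquad\col(x)\ge1,\\
Y(x')<Y(x),\qquad\col(x')-\col(x)\le\mu-2.
\end{gathered}
\end{equation}
The first line follows from the choice of $\tau$ and from $U_1\prec\tau\prec U_2$. The second one holds because $x'-x$ belongs to
\[
(V_1-U_1)+(V_2-U_2)=(V_1-U_2)+(V_2-U_1).
\]

Let $u_i\in U_i$ have minimal $Y$, let $u_i'\in V_i$ have maximal $Y$, and set $z=u_1'+u_2-\tau$. Then
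\[
u_1+u_2-\tau\prec z\prec u_1'+u_2'-\tau,\qquad Y(z)\ge Y(u_2)\ge0.
\]
In particular $\max_{V'}Y<Y(z)<\min_{U'}Y$. So $z$ is a new point, and \eqref{eq:props} remains true if we add it to $U'$ when $w(z)<m$, and to $V'$ otherwise.

Now enlarge the set that did not receive $z$. If it is $V'$, add $x'+f$, where $x'$ is a rightmost point of $V'$. If it is $U'$, add $x-f$, where $x$ is a leftmost point of $U'$. Each set has gained one point. After this step $U'\subset C$, the inequalities for $w$ and $Y$ in \eqref{eq:props} still hold, and $\col(x')-\col(x)<\mu$ for all $x\in U'$ and $x'\in V'$. Lemma~\ref{lem:criterion} gives the desired pair.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{th:distance}
Let $S$ have a planar model containing $(0,\mu)$, as happens when $S=\langle n_1<\cdots<n_q\rangle$ satisfies \eqref{eq:chain}. For every $r\ge1$ and every $m\in S$,
\[
\delta^r(m)=r+\min\{\sharp(S_{<m}\setminus J)\mid J\text{ a quadrant ideal},\ \sharp(S_{\ge m}\setminus J)\ge r\}.
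\]
\end{theorem}
\begin{proof}
For each $J$ as in the statement, the pair $(S_{<m}\cap J,\,S_{\ge m}\setminus J)$ is separated. So Lemma~\ref{lem:pairs} gives the inequality $\le$.

Let $(A,B)$ attain the maximum in that lemma. We need some $J$ as in the statement with $\sharp(S_{<m}\cap J)\ge\sharp A$. If $A$ is empty, any $J$ with large enough minimum will do. Otherwise, let $G$ be the set of gaps not smaller than $m$. Since $A\subseteq S_{<m}$, the pair $(A,B\cup G)$ is separated, and it lifts to an arrangement. Let $(A',B')$ be the flat pair given by Proposition~\ref{prop:arr}, and let $J$ be its quadrant ideal. Then $A'\subseteq S_{<m}\cap J$. As $\sharp B'\ge r+\sharp G$, at least $r$ elements of $B'$ belong to $S_{\ge m}\setminus J$.
\end{proof}

\begin{remark}\label{rem:counter}
The hypothesis on $(0,\mu)$ cannot be dropped. Take $S=\{0,5,7,\to\}$, with the model used in Example~\ref{ex:911}. Since $\D(\{10,11\})=\{0,5,10,11\}$, we have $\delta^2(10)\le4$. For the formula to give a value of at most $4$, some $J$ would have to contain three elements of $\{0,5,7,8,9\}$ and miss two integers not smaller than $10$. The gaps are $1,2,3,4,6$, so this forces $7,8,9\in J$ and $10,11\notin J$. No translate of any $I_x$ has this property.

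Thus, for a general proportionally modular semigroup and $m<2c-1$, the formula is only an upper bound, and we do not determine $\delta^r(m)$ in that case.
\end{remark}

\section{Numerical semigroups generated by arithmetic sequences}\label{sec:arith}

Let $S=\langle a,a+d,\ldots,a+bd\rangle$, with $d\ge1$, $\gcd(a,d)=1$ and $0<b<a$. Its elements are the integers $jd+ka$ with $0\le j\le bk$. Hence the points
\[
P(j,k)=\left(\frac{(a+bd)j}{b},\ \frac{a(bk-j)}{b}\right),\qquad j,k\in\Z,
\]
form a planar model. The point $P(j,k)$ has weight $jd+ka$ and lies in column $j$. We have $e=P(0,1)=(0,a)$ and $v=P(a,-d)$, so both Theorem~\ref{th:numbers} and Theorem~\ref{th:distance} apply. Note that adding $v$ decreases $bk-j$ by $a+bd$.

\begin{corollary}\label{cor:arithE}
Let $T_x=\{0,d,\ldots,xd\}+S$. For every $r\ge1$,
\[
\E(S,r)=\min_{0\le x<b}\left(\rho_r(T_x)+\sum_{i=1}^x\left\lceil\frac{a-i}{b}\right\rceil\right).
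\]
In particular, $\E(S,2)=\min\{a,\ d+\lceil(a-1)/b\rceil\}$.
\end{corollary}
\begin{proof}
After a translation by a lattice vector, a quadrant is given by $j\ge0$ and $bk-j\ge-x$, with $0\le x<b$. These conditions imply $k\ge0$. By subtracting $P(\min\{j,x\},0)$ from $P(j,k)$, we see that the corresponding ideal is $T_x$. For $0\le j<a$, its least element congruent to $jd$ modulo $a$ is $jd+a\lceil(j-x)/b\rceil$. Therefore
\[
g-g(T_x)=\sum_{j=0}^{a-1}\left(\left\lceil\frac jb\right\rceil-\left\lceil\frac{j-x}b\right\rceil\right)=\sum_{i=1}^x\left\lceil\frac{a-i}b\right\rceil,
\]
and Theorem~\ref{th:numbers} gives the formula. For the last assertion, use that $\rho_2(T_0)=a$ and $\rho_2(T_x)=\min\{a,d\}$ for $x\ge1$.
\end{proof}

For $0\le i<a$ and $\ell\in\Z$, define
\begin{align*}
D_{i,\ell}={}&\{jd+ka\mid 0\le j\le i,\ 0\le bk-j\le\ell\}\\
&\cup\{jd+ka\mid i<j<a,\ 0\le bk-j\le\ell-(a+bd)\}.
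\end{align*}

\begin{corollary}\label{cor:arithD}
Let $r\ge1$ and $m\in S$. For $0\le i<a$, let $\ell_i$ be the least integer $\ell$ such that $D_{i,\ell}$ has at least $r$ elements in $[m,\infty)$. Then
\[
\delta^r(m)=r+\min_{0\le i<a}\sharp\bigl(D_{i,\ell_i}\cap[0,m)\bigr).
\]
\end{corollary}
\begin{proof}
Translating a quadrant by a multiple of $v$ does not change its ideal $J$. So we may assume that it is given by $j>i$ and $bk-j>\ell-(a+bd)$, with $0\le i<a$ and $\ell\in\Z$. Let $0\le j<a$. If $j>i$, then $jd+ka\in J$ if and only if $P(j,k)$ is in the quadrant. If $j\le i$, the same holds with $P(j,k)+v$. Hence $S\setminus J=D_{i,\ell}$. These sets grow with $\ell$, and the result follows from Theorem~\ref{th:distance}.
\end{proof}

\begin{remark}
Let us recover the formula of \cite{Int}, which is the case $d=1$ of Corollary~\ref{cor:arithE}. Write $y_+=\max\{y,0\}$. Here $T_x$ is the union of the integer intervals $[ka,ka+kb+x]$, for $k\ge0$. Let $h$ be the least integer with $\sum_{k=0}^h(kb+x+1)\ge r$. Then $\rho_r(T_x)=r-1+\sum_{k=0}^{h-1}(a-1-kb-x)_+$. Since $\sum_{i=0}^{b-1}\lceil(n-i)/b\rceil_+=n_+$ for every integer $n$, the term of index $x$ in Corollary~\ref{cor:arithE} equals
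\[
r-1+\sum_{i=1}^{hb+x}\left\lceil\frac{a-i}b\right\rceil_+.
\]
Moreover $\sum_{k=0}^h(kb+x+1)=\sum_{i=0}^{hb+x}(\lfloor i/b\rfloor+1)$. So the minimum over $x$ is attained when $hb+x$ is the least integer $L$ with $\sum_{i=0}^L(\lfloor i/b\rfloor+1)\ge r$. This $L$ is the number written $b(\mathrm h(r)-1)+k+1$ in \cite{Int}. Corollary~\ref{cor:arithD} completes that result with the values of $\delta^r(m)$ for $m<2c-1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} A. I. Barbero and C. Munuera, ``The weight hierarchy of Hermitian codes'', {\em SIAM J. Discrete Math.} {\bf 13}, pp. 79--104 (2000).

\bibitem{BOW} T. Bogart, C. O'Neill and K. Woods, ``Numerical semigroups via projections and via quotients'', arXiv:2306.11564.

\bibitem{Acute} M. Bras-Amor\'os, ``Acute semigroups, the order bound on the minimum distance, and the Feng-Rao improvements'', {\em IEEE Trans. Inform. Theory} {\bf 50}, pp. 1282--1289 (2004).

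\bibitem{BLV} M. Bras-Amor\'os, K. Lee and A. Vico-Oton, ``New lower bounds on the generalized Hamming weights of AG codes'', arXiv:1706.09770.

\bibitem{Cab} E. Cabanillas, ``Quotients of numerical semigroups generated by two numbers'', arXiv:1904.08240.

\bibitem{Rel} E. Camps-Moreno, O. Geil, H. H. L\'opez, G. L. Matthews and R. San-Jos\'e, ``A study of the $m$th relative Feng-Rao distances with a special emphasis on $C_{ab}$ curves'', arXiv:2610.26649.

\bibitem{Int} M. Delgado, J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and D. Llena, ``On the generalized Feng-Rao numbers of numerical semigroups generated by intervals'', {\em Math. Comp.} {\bf 82}, pp. 1813--1836 (2013). arXiv:1105.4833.

\bibitem{Two} M. Delgado, J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and D. Llena, ``On the weight hierarchy of codes coming from semigroups with two generators'', {\em IEEE Trans. Inform. Theory} {\bf 60}, pp. 282--295 (2014). arXiv:1306.2862.

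\bibitem{Ind} J. I. Farr\'an and P. A. Garc\'{\i}a-S\'anchez, ``The second Feng-Rao number for codes coming from inductive semigroups'', arXiv:1505.01395.

\bibitem{Arf} J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and B. A. Heredia, ``On the second Feng-Rao distance of Algebraic Geometry codes related to Arf semigroups'', arXiv:1702.08225.

\bibitem{Tel} J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez, B. A. Heredia and M. J. Leamer, ``The second Feng-Rao number for codes coming from telescopic semigroups'', arXiv:1603.09301.

\bibitem{FM} J. I. Farr\'an and C. Munuera, ``Goppa-like bounds for the generalized Feng-Rao distances'', {\em Discrete Appl. Math.} {\bf 128}, pp. 145--156 (2003).

\bibitem{FR} G. L. Feng and T. R. N. Rao, ``Decoding algebraic-geometric codes up to the designed minimum distance'', {\em IEEE Trans. Inform. Theory} {\bf 39}, pp. 37--45 (1993).

\bibitem{HP} P. Heijnen and R. Pellikaan, ``Generalized Hamming weights of $q$-ary Reed-Muller codes'', {\em IEEE Trans. Inform. Theory} {\bf 44}, pp. 181--196 (1998).

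\bibitem{KP} C. Kirfel and R. Pellikaan, ``The minimum distance of codes in an array coming from telescopic semigroups'', {\em IEEE Trans. Inform. Theory} {\bf 41}, pp. 1720--1732 (1995).

\bibitem{NS} J. C. Rosales and P. A. Garc\'{\i}a-S\'anchez, ``Numerical Semigroups'', {\em Developments in Mathematics} vol. 20, Springer (2009).

\bibitem{PM} J. C. Rosales, P. A. Garc\'{\i}a-S\'anchez, J. I. Garc\'{\i}a-Garc\'{\i}a and J. M. Urbano-Blanco, ``Proportionally modular Diophantine inequalities'', {\em J. Number Theory} {\bf 103}, pp. 281--294 (2003).

\bibitem{RU} J. C. Rosales and J. M. Urbano-Blanco, ``Proportionally modular Diophantine inequalities and full semigroups'', {\em Semigroup Forum} {\bf 72}, pp. 362--374 (2006).

\end{thebibliography}
\end{document}
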